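\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\Q{{\mathbb{Q}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\PP{{\mathbb{P}}}
\def\cO{{\mathcal O}}
\def\cF{{\mathcal F}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[]{Smooth uniruled divisors on hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an obstruction to the existence of a smooth divisor $D$ with algebraic characteristic foliation on a projective irreducible hyperk\"ahler manifold $X$ of dimension $2n$. If $D$ exists, the odd Betti numbers of $X$ vanish up to degree $n$. If moreover $n\geq 4$, then $h^{3,1}(X)=h^{1,1}(X)$, and the space of leaves is an irreducible hyperk\"ahler manifold with second Betti number $b_2(X)-1$.

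This settles the existence problem for all known deformation types in dimension at least eight. There is no such divisor in either of Beauville's two series. In O'Grady's tenfolds they are, up to flops, exactly the prime divisors of square $-2$. The main tool is a Lefschetz theorem which holds on $X$ without any positivity assumption on $D$.

\

R\'ESUM\'E: Nous donnons une obstruction cohomologique \`a l'existence d'un diviseur lisse \`a feuilletage caract\'eristique alg\'ebrique sur une vari\'et\'e hyperk\"ahl\'erienne irr\'eductible projective. En dimension au moins huit, elle exclut les deux s\'eries de Beauville. Parmi les types de d\'eformation connus, seuls subsistent les diviseurs de carr\'e $-2$ des vari\'et\'es d'O'Grady de dimension dix.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective irreducible hyperk\"ahler manifold of dimension $2n\geq 4$, with symplectic form $\sigma$ and Beauville--Bogomolov form $q$. Let $D\subset X$ be a smooth connected divisor. The kernel of $\sigma|_D$ is a foliation by curves $\cF$ on $D$, the {\it characteristic foliation}. It is called {\it algebraic} when its leaves are compact.

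Hwang and Viehweg \cite{HV} showed that $\cF$ is not algebraic if $D$ is of general type. Amerik and Campana \cite[Theorem 1.3]{AC} then proved that $\cF$ is algebraic if and only if $D$ is uniruled. In that case $D$ is a $\PP^1$-bundle over a symplectic manifold $B$ of dimension $2n-2$. This is the reduction studied by Sawon \cite{Saw} as a way of passing from one compact symplectic manifold to another.

These results leave open on which $X$ the reduction can be carried out, and which $B$ it produces. Singular uniruled divisors occur in every dimension, and smooth ones are easy to find in dimensions four and six. The aim of this article is to treat the higher dimensions. Our main result makes no assumption on the deformation type.

\begin{theorem}\label{main}
Suppose that $X$ contains a smooth uniruled divisor $D$, with space of leaves $B$.

1. In degrees at most $n$, the $\Sym H^2(X,\C)$-module $H^*(X,\C)$ is generated by classes of Hodge type $(j,j)$. In particular $b_k(X)=0$ for all odd $k\leq n$, and $h^{3,1}(X)=h^{1,1}(X)$ if $n\geq 4$.

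2. If $n\geq 4$, then $B$ is an irreducible hyperk\"ahler manifold, the Hodge structure $H^2(B,\Z)$ is isomorphic to $D^{\perp}\subset H^2(X,\Z)$, and $\chi(X,\cO_X(D))=1$.
\end{theorem}

The known deformation types are Beauville's series $K3^{[n]}$ and $Kum_n$, and O'Grady's $OG6$ and $OG10$. The next two theorems give the complete answer for them in dimension at least eight. The first is a consequence of theorem \ref{main}.

\begin{theorem}\label{known}
If $X$ is of type $K3^{[n]}$ with $n\geq 4$, or of type $Kum_n$ with $n\geq 3$, then no smooth divisor on $X$ has algebraic characteristic foliation. If $X$ is of type $OG10$, such a divisor satisfies $q(D)=-2$.
\end{theorem}

The second shows that the remaining case cannot be restricted further.

\begin{theorem}\label{converse}
Let $X$ be of type $OG10$ and let $D\subset X$ be any prime divisor with $q(D)=-2$. On a suitable projective hyperk\"ahler birational model of $X$, the strict transform of $D$ is a $\PP^1$-bundle over a manifold of type $K3^{[4]}$.
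\end{theorem}

\begin{rem}
Both bounds on $n$ in theorem \ref{known} are sharp, and so is the range of degrees in theorem \ref{main} (see section \ref{series}). We do not decide the six-dimensional type $OG6$. For deformation types yet unknown we obtain the restrictions of theorem \ref{main}, but no bound on the dimension.
\end{rem}

Prime divisors of negative square on manifolds of type $K3^{[n]}$ were classified by Markman \cite{Ma1}, and their geometry on moduli spaces was described by Bayer and Macr\`i \cite{BM}. Our proof of theorem \ref{known} does not go through this classification. For two particular divisors of square $-2$ in tenfolds, a birational ruling over an eightfold of type $K3^{[4]}$ was found by O'Grady \cite{OG1} and by Sacc\`a \cite{Sac}. We use the first of these.

Here is the idea of the proof of theorem \ref{main}. The divisor $D$ is far from ample, since $q(D)<0$. Nevertheless its harmonic curvature form has positive trace on every quaternionic line, a fact which also underlies Verbitsky's vanishing theorem \cite{V2}. Bott's proof of the Lefschetz theorem \cite{Bo} then works up to degree $n-2$. We deduce that a primitive class of degree at most $n$ on $X$ restricts to a class coming from $B$, so that certain integrals over $D$ vanish. The Looijenga--Lunts--Verbitsky symmetry spreads this vanishing from $D$ to all of $H^2(X)$. The outcome contradicts the Hodge--Riemann relations, unless the class is of type $(j,j)$.

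Section \ref{coh} contains the proof of theorem \ref{main}, and sections \ref{series} and \ref{tenfolds} those of theorems \ref{known} and \ref{converse}. In the last section we give two applications: the nefness of smooth divisors, and rigid modular bundles of rank two on eightfolds of type $K3^{[4]}$.

\section{Cohomology of a manifold with a smooth uniruled divisor}\label{coh}

\subsection{The space of leaves}\label{leaves}

Let $D\subset X$ be smooth, connected and uniruled. The leaves of $\cF$ are smooth rational curves. They are the fibres of a submersion $f:D\to B$ onto a projective manifold, and $\sigma|_D=f^*\sigma_B$ for a symplectic form $\sigma_B$ on $B$ (see \cite[Lemmas 5 and 6]{Saw} and \cite[2.1]{AC}). By adjunction, a fibre $\ell$ satisfies $D\cdot\ell=K_D\cdot \ell=-2$.

\begin{lemma}\label{line}
One has $q(D)<0$, and $\gamma\cdot\ell=-2q(\gamma,D)/q(D)$ for all $\gamma\in H^2(X,\C)$.
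\end{lemma}

\begin{proof}
As $D$ is of type $(1,1)$, the definition of $q$ gives, with a constant $c>0$,
$$q(\gamma,D)=c\int_D\gamma\,(\sigma\bar\sigma)^{n-1}=c\,(\gamma\cdot\ell)\int_B(\sigma_B\bar\sigma_B)^{n-1}.$$
The last integral is positive. Setting $\gamma=D$ gives the sign of $q(D)$ and the factor of proportionality.
\end{proof}

We shall also use the Gysin sequence of the sphere bundle $f$: a class on $D$ is a pull-back from $B$ if and only if it is killed by $f_*$, and $f^*$ is injective on $H^2(B,\Z)$.

\subsection{A Lefschetz theorem}

In this subsection $D$ need not be uniruled.

\begin{proposition}\label{lefschetz}
Let $D\subset X$ be a non-empty smooth divisor. Up to homotopy, $X$ is obtained from $D$ by attaching cells of dimension at least $n$. In particular $H^k(X,\Z)\to H^k(D,\Z)$ is bijective for $k\leq n-2$, and $D$ is simply connected if $n\geq 3$.
\end{proposition}

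\begin{proof}
Choose a hyperk\"ahler metric with complex structures $I,J,K$, where $I$ is the given one. Write $\omega=\omega_I$, normalized by $\omega(v,Iv)=|v|^2$. The group $SU(2)$ of unit quaternions acts on the harmonic $2$-forms (see \cite{Fu}). Its circle subgroup defined by $I$ acts with weight $a-b$ on forms of type $(a,b)$. Since $h^{2,0}(X)=1$, the only non-trivial irreducible summand is spanned by $\omega_I,\omega_J,\omega_K$. The harmonic form in the class of $D$ is therefore
$$\Theta=\lambda\omega+\Theta_0,$$
where $\lambda$ is a real constant and $\Theta_0$ is $SU(2)$-invariant. Invariance gives
$$\Theta_0(Jv,IJv)=-\Theta_0(Jv,JIv)=-\Theta_0(v,Iv).$$
Hence $\Theta_0$ is traceless, and $\int_D\omega^{2n-1}>0$ implies $\lambda>0$. Thus for every tangent vector $v\neq 0$,
\begin{equation}\label{trace}
\Theta(v,Iv)+\Theta(Jv,IJv)=2\lambda|v|^2>0.
\end{equation}

Give $\cO_X(D)$ a metric with Chern form $\Theta$. Let $s$ be the section defining $D$, and set $\varphi=-\log\|s\|^2$ on $X-D$, so that $\frac{i}{2\pi}\partial\bar\partial\varphi=\Theta$. As $D$ is smooth, $\varphi$ has no critical point near $D$. After a $C^2$-small perturbation with compact support, $\varphi$ is a Morse function, and its Levi form still satisfies the strict inequality in (\ref{trace}). At a critical point, this inequality says that the real Hessian $h$, viewed as a quadratic form, satisfies
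$$h(v)+h(Iv)+h(Jv)+h(Kv)>0\quad\text{for } v\neq 0.$$
If $h$ is negative definite on a real subspace $W$, then $W\cap IW\cap JW\cap KW=0$. The tangent space has real dimension $4n$, so $W$ has codimension at least $n$.

All critical points of $-\varphi$ thus have index at least $n$. For $C\gg0$, the set $D\cup\{-\varphi\leq -C\}$ is a tubular neighbourhood of $D$. The proposition follows by Morse theory.
\end{proof}

We can now prove the second part of theorem \ref{main}. Let $D$ be uniruled and $n\geq 4$. Then $D$ is simply connected, and so is $B$. Moreover $H^2(D,\Z)=H^2(X,\Z)$. The subgroup $H^2(B,\Z)$ consists of the classes of degree zero on $\ell$, so it equals $D^\perp$ by lemma \ref{line}. In particular $h^{2,0}(B)=1$, and $B$ is irreducible hyperk\"ahler. Finally, Serre duality gives
$$\chi(\cO_X(D))=\chi(\cO_X(-D))=\chi(\cO_X)-\chi(\cO_B)=(n+1)-n=1.$$

\subsection{Totally primitive classes}

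Cohomology is now taken with complex coefficients. For $k\leq 2n$, set
$$P^k=\{u\in H^k(X)\ :\ u\,\gamma^{2n-k+1}=0\ \text{ for all }\gamma\in H^2(X)\}.$$
By polarization, the product of $u\in P^k$ with any $2n-k+1$ classes of degree two is zero. It follows that $P^k$ is a sub-Hodge structure. We need two results of Looijenga--Lunts \cite{LL} and Verbitsky \cite{V1}.

\medskip

(a) The complex spin group $G$ of $(H^2(X),q)$ acts on $H^*(X)$ by automorphisms of graded algebras. The action is the standard one on $H^2(X)$, and it preserves $\int_X$. In particular it preserves each $P^k$.

(b) The $P^k$ generate $H^*(X)$ as a module over $\Sym H^2(X)$. Indeed this module is generated by the classes killed by all dual Lefschetz operators, and these lie in $\bigoplus P^k$.

\medskip

Let again $D$ be smooth and uniruled, with $n\geq 2$ arbitrary. Put $\alpha=\sigma+\bar\sigma$ and $\alpha_B=\sigma_B+\bar\sigma_B$. Then $q(\alpha)>0$, $q(\alpha,D)=0$ and $\alpha|_D=f^*\alpha_B$. The class $\alpha_B$ has the hard Lefschetz property on the compact K\"ahler symplectic manifold $B$, because the products with $\sigma_B$ and $\bar\sigma_B$ belong to two commuting $\mathfrak{sl}_2$-triples, one for each Hodge degree \cite{Fu}.

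\begin{lemma}\label{descent}
If $k\leq n$ and $u\in P^k$, then $u|_D$ is a pull-back from $B$.
\end{lemma}

\begin{proof}
We must show that $u_1=f_*(u|_D)\in H^{k-2}(B)$ is zero, so we may assume $k\geq 2$. Let $v\in H^{k-2}(B)$. By proposition \ref{lefschetz}, $f^*v=w|_D$ for some $w\in H^{k-2}(X)$. Then
$$\int_B u_1\,v\,\alpha_B^{2n-k}=\int_D u\,w\,\alpha^{2n-k}=\int_X u\,w\,D\,\alpha^{2n-k}=0,$$
since $u\in P^k$. As $2n-k=\dim B-(k-2)$, hard Lefschetz and Poincar\'e duality give $u_1=0$.
\end{proof}

\begin{lemma}\label{radial}
Let $k\leq n$ and $u,u'\in P^k$. Set $d=2n-k$ and $\Phi(\gamma)=\int_X u\,u'\,\gamma^d$ for $\gamma\in H^2(X)$. Then $\Phi=0$ if $k$ is odd, and $\Phi$ is a constant multiple of $q^{d/2}$ if $k$ is even.
\end{lemma}

\begin{proof}
By lemma \ref{descent}, the restriction of $uu'\alpha^{d-1}$ to $D$ is a pull-back from $B$, so its integral over $D$ is zero. In other words, the identity
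\begin{equation}\label{derivative}
\int_X u\,u'\,\delta\,\gamma^{d-1}=0\quad\text{for all } u,u'\in P^k
\end{equation}
holds for $(\delta,\gamma)=(D,\alpha)$. By (a), the set of pairs $(\delta,\gamma)$ satisfying (\ref{derivative}) is stable under $G$. It is also stable under rescaling either vector.

The vectors $D$ and $\alpha$ are orthogonal and non-isotropic, and $b_2(X)\geq 4$. By Witt's theorem, (\ref{derivative}) therefore holds for every orthogonal pair of non-isotropic vectors. When $q(\gamma)\neq 0$, the non-isotropic vectors of $\gamma^\perp$ span $\gamma^\perp$, so the differential of $\Phi$ at $\gamma$ vanishes on $\gamma^\perp$. Hence $\Phi$ is constant on the connected quadric $\{q=1\}$. This quadric is stable under $\gamma\mapsto-\gamma$ and $\Phi$ is homogeneous of degree $d$, which gives both assertions.
\end{proof}

\begin{proposition}\label{type}
Let $k\leq n$. Then $P^k$ contains no non-zero class of type $(a,b)$ with $a\neq b$.
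\end{proposition}

\begin{proof}
Suppose that $u$ is such a class. After conjugation we may assume $a>b$. Apply lemma \ref{radial} with $u'=\bar u$. The class $u$ is primitive for a K\"ahler class $\omega$, so $\Phi(\omega)\neq 0$ by the Hodge--Riemann relations. Therefore $k$ is even and $\Phi$ is a non-zero multiple of $q^{d/2}$. In particular
\begin{equation}\label{nonzero}
0\neq\Phi(\alpha)=\binom{d}{d/2}\int_X u\,\bar u\,\sigma^{d/2}\bar\sigma^{d/2}.
\end{equation}

On the other hand $u\,\sigma^{n-a+1}\bar\sigma^{n-b}=0$, because the exponents add up to $2n-k+1$. The product with $\sigma^{n-b}$ is an isomorphism $\Omega^b_X\to\Omega^{2n-b}_X$. By conjugation, the product with $\bar\sigma^{n-b}$ is injective on each $H^{*,b}(X)$. Hence $u\,\sigma^{n-a+1}=0$. But $a\geq k/2+1$, so $n-a+1\leq d/2$. This contradicts (\ref{nonzero}).
\end{proof}

Together with (b), this gives the first assertion of theorem \ref{main} and the vanishing of the odd Betti numbers. For $n\geq 4$ it gives $H^{3,1}(X)=\sigma\cdot H^{1,1}(X)$, and the product with $\sigma$ is injective on $H^{1,1}(X)$. The proof of theorem \ref{main} is complete.

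\section{Divisors on manifolds of known type}\label{series}

We prove theorem \ref{known}. A smooth divisor $D$ with algebraic characteristic foliation is uniruled by \cite[Theorem 1.3]{AC}, so theorem \ref{main} applies to it.

By the formulae of G\"ottsche and Soergel \cite{GS}, a manifold of type $Kum_n$, $n\geq 2$, has $b_3=8$. It therefore contains no such divisor when $n\geq 3$. A manifold of type $K3^{[n]}$, $n\geq 3$, has $h^{1,1}=21$ and $h^{3,1}=22$. It therefore contains no such divisor when $n\geq 4$.

On a manifold of type $OG10$ the form $q$ is even \cite{Ra}, and by \cite{RO} every line bundle $L$ satisfies
\begin{equation}\label{rr}
\chi(L)=\binom{q(L)/2+6}{5}.
\end{equation}
The only integer $y$ with $\binom{y}{5}=1$ is $y=5$. So $\chi(\cO_X(D))=1$ forces $q(D)=-2$. This proves theorem \ref{known}.

\

The two examples below show that the bounds on $n$ are sharp.

{\bf Type $K3^{[3]}$.} Let $S$ be a $K3$ surface with Picard group $\Z H$ and $H^2=2$. A subscheme of length three lies on at most one curve of $|H|$. Hence the evaluation map $H^0(S,H)\otimes\cO\to H^{[3]}$ on $S^{[3]}$ has corank at most one everywhere. Its degeneracy divisor $D$ is thus isomorphic to the relative Hilbert scheme of three points on the curves of $|H|$. These curves are integral of genus two. By \cite{AK}, $D$ is a $\PP^1$-bundle over their relative compactified Jacobian of degree three, which is smooth, being a moduli space of stable sheaves on $S$.

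{\bf Type $Kum_2$.} Let $C$ be a smooth curve of genus two in its Jacobian $A$. Two distinct translates of $C$ meet in a scheme of length two, and a non-zero infinitesimal translation gives a section of $N_{C/A}=K_C$ with two zeros. So the map $A\times C^{(3)}\to A^{[3]}$, $(a,\xi)\mapsto \xi+a$, is an embedding. Its image meets the Kummer fourfold transversally, in an \'etale cover of $C^{(3)}$. This is a smooth uniruled divisor, since $C^{(3)}$ is a $\PP^1$-bundle over $A$.

\section{Divisors of square $-2$ on O'Grady's tenfolds}\label{tenfolds}

In this section we prove theorem \ref{converse}. Let $X$ be projective of type $OG10$ and let $D$ be a prime divisor with $q(D)=-2$. By \cite{Ra},
$$H^2(X,\Z)\cong U^{3}\oplus E_8(-1)^{2}\oplus A_2(-1),\qquad \int_X\gamma^{10}=945\,q(\gamma)^5.$$
The discriminant group has order three, so $q(D,H^2(X,\Z))=\Z$. Expanding $\int_X(\gamma+tD)^{10}$, we get for $\gamma\in D^\perp$
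\begin{equation}\label{fujiki}
\int_XD^2\gamma^8=-210\,q(\gamma)^4,\qquad \int_XD^4\gamma^6=180\,q(\gamma)^3.
\end{equation}

We use three known facts on contractions.

\medskip

(i) After replacing $X$ by a projective hyperk\"ahler birational model, there is an extremal contraction $\pi:X\to Y$ with exceptional locus $D$, for which $-D$ is relatively ample \cite[Proposition 1.4]{Dr}. The classes of contracted curves are proportional to $q(D,\cdot)$, and $\pi^*$ identifies $H^2(Y,\Q)$ with $D^\perp_\Q$ (\cite[Section 3]{Ma1}, \cite[Sections 2 and 3]{BL}).

(ii) The variety $B=\pi(D)=\Sing Y$ has dimension eight, and its normalization has symplectic singularities. Near every {\it smooth} point of $B$, the variety $Y$ is analytically the product of $\C^8$ with a Du Val singularity \cite[Theorem 2.3 and Section 3]{Ka}. Over such a point $\pi$, being crepant, is the product of $\C^8$ with the minimal resolution.

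(iii) Let $T$ be the smooth hypersurface of the Kuranishi space of $X$ where $D$ remains of type $(1,1)$. Then $\pi$ extends to a family of contractions $X_t\to Y_t$, $t\in T$, and the $Y_t$ form a locally trivial deformation of $Y$ \cite[Section 4]{BL}.

\medskip

From now on we work on the model given by (i).

\begin{lemma}\label{aone}
Over the smooth locus of $B$, the map $D\to B$ is a $\PP^1$-bundle.
\end{lemma}

\begin{proof}
Since $D$ is irreducible, monodromy permutes transitively the vertices of the Dynkin diagram in (ii). The diagram is thus $A_1$ or $A_2$. In the second case a component $\ell$ of a fibre has $D\cdot\ell=-1$, so its class is $q(D,\cdot)/2$ by (i). This linear form is not integral, a contradiction.
\end{proof}

It remains to show that $B$ is a manifold of type $K3^{[4]}$.

\begin{lemma}\label{smoothbase}
If $B$ is birational to a projective manifold of type $K3^{[4]}$, then it is itself such a manifold.
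\end{lemma}

\begin{proof}
Let $Z$ be a $\Q$-factorial terminalization \cite{BCHM} of the normalization of $B$, and let $\nu:Z\to B$ be the natural map. A projective $\Q$-factorial terminal symplectic variety which is birational to a hyperk\"ahler manifold is smooth (\cite{Na}, see also \cite[Section 6]{GLR}), and it has the same deformation type \cite{Hu}. So $Z$ is of type $K3^{[4]}$.

Let $r:D^\perp_\Q=H^2(Y,\Q)\to H^2(Z,\Q)$ be the pull-back. By lemma \ref{aone} and (\ref{fujiki}),
\begin{equation}\label{eight}
\int_Z r(\gamma)^8=-\frac12\int_XD^2\gamma^8=105\,q(\gamma)^4.
\end{equation}
Since $q$ is non-degenerate on $D^\perp$, the map $r$ is injective. Both spaces have dimension $23$, so $r$ is bijective. Thus an ample class of $Z$ comes from $Y$, and $\nu$ is finite.

Let $A$ be an ample divisor on $Y$, and put $x=q(\pi^*A)/2$. The Fujiki constant of $Z$ is $105$, so by (\ref{eight}) the square of $\nu^*A$ on $Z$ is also $2x$. By \cite{EGL},
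$$\chi(Z,k\nu^*A)=\binom{k^2x+5}{4}.$$
By relative Kawamata--Viehweg vanishing, $\cO_X$ and $\cO_X(-D)$ have no higher direct images under $\pi$. Hence $R\pi_*\cO_D=\cO_B$, and (\ref{rr}) gives
$$\chi(B,kA)=\binom{k^2x+6}{5}-\binom{k^2x+5}{5}=\binom{k^2x+5}{4}.$$
The cokernel of $\cO_B\hookrightarrow\nu_*\cO_Z$ therefore has zero Hilbert polynomial, and $\nu$ is an isomorphism.
\end{proof}

The hypothesis of the lemma holds in O'Grady's example \cite{OG1}. Consider the moduli space of semistable sheaves of rank two with $c_1=0$, $c_2=4$ on a $K3$ surface $S$ of Picard number one. The non-locally free sheaves form a prime divisor. Its general point is the kernel of a surjection from $\cO_S^2$ onto the structure sheaf of four distinct points, and is determined by these points and a cross-ratio. So this divisor is birationally fibred in rational curves over $S^{[4]}$. Its strict transform in the symplectic resolution has square $-2$ by \cite{Ra}.

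Denote by $X'\to Y'$ and $D'\to B'$ the corresponding contraction. Neither $B'$ nor $S^{[4]}$ is uniruled, so both are birational to the rational quotient of $D'$. By lemma \ref{smoothbase}, $B'$ is a manifold of type $K3^{[4]}$.

We pass to an arbitrary pair $(X,D)$ by deformation. Let $T$ and $T'$ be as in (iii).

\begin{lemma}\label{deform}
There are points $t\in T$ and $t'\in T'$, arbitrarily close to the origins, such that $Y_t\cong Y'_{t'}$.
\end{lemma}

\begin{proof}
The monodromy group of $X$ is the whole group $O^+(H^2(X,\Z))$ of orientation-preserving isometries \cite{On}. By Eichler's criterion \cite[Proposition 3.3]{GHS}, it acts transitively on the vectors of square $-2$. So there is a parallel transport operator $g:H^2(X',\Z)\to H^2(X,\Z)$ with $g(D')=D$.

By local Torelli, $T$ and $T'$ are then identified with open subsets of the period domain of $D^\perp$, a lattice of signature $(3,20)$. The stabilizer of $D$ acts on $D^\perp$ through a subgroup of finite index in $O(D^\perp)$. By Moore's ergodicity theorem, applied as in \cite{V4}, it has a dense orbit in the period domain. After changing $g$, we may thus assume that the two open sets meet. Let $t$ and $t'$ correspond to a very general point of their intersection.

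The rational $(1,1)$-classes of $X_t$ are the multiples of $D$, and $q(D,\cdot)$ is positive on some K\"ahler class of $X_t$, since $t$ is small. So the class of every curve on $X_t$ is a positive multiple of $q(D,\cdot)$. The same holds on $X'_{t'}$. A class of the positive cone which is positive on all rational curves is K\"ahler \cite{Bou}. Hence the Hodge isometry $g$ maps some K\"ahler class to a K\"ahler class, and $X'_{t'}\cong X_t$ by the global Torelli theorem (\cite{V3}, \cite[Theorem 1.3]{Ma2}).

By local triviality, the exceptional divisor $D'_{t'}$ of $X'_{t'}\to Y'_{t'}$ is a $\PP^1$-bundle over a small deformation $B'_{t'}$ of $B'$. Every curve of $X'_{t'}$ has negative intersection with $D'_{t'}$, and so lies in it. The manifold $B'_{t'}$ has no curves, because $H^2(B'_{t'},\Q)\cong (D')_\Q^\perp$ has no non-zero Hodge class. The only curves of $X'_{t'}\cong X_t$ are therefore the fibres of this $\PP^1$-bundle.

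The contraction $X_t\to Y_t$ is not an isomorphism, and its fibres are projective, since $-D$ stays relatively ample. So it contracts one of these curves, and then all of them by rigidity. The two contractions thus have the same fibres. Their targets are normal, hence isomorphic.
\end{proof}

By (iii) and lemma \ref{deform}, the varieties $B=\Sing Y$ and $B'=\Sing Y'$ have a common locally trivial deformation. So $B$ is a manifold of type $K3^{[4]}$, and lemma \ref{aone} completes the proof of theorem \ref{converse}.

\section{Applications to nefness and to vector bundles}

Our first application concerns all smooth divisors at once.

\begin{corollary}\label{nef}
Let $X$ be a projective irreducible hyperk\"ahler manifold of dimension $2n$. Assume that $b_k(X)\neq 0$ for some odd $k\leq n$, or that $n\geq 4$ and $h^{3,1}(X)\neq h^{1,1}(X)$. Then every smooth connected divisor on $X$ is nef. This applies to the types $K3^{[n]}$, $n\geq 4$, and $Kum_n$, $n\geq 3$.
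\end{corollary}

\begin{proof}
A smooth divisor on $X$ which is not nef is uniruled, as observed by Abugaliev and Pereira (\cite[Theorem 8.4]{Ab}, see also \cite[3.4]{AH}). Theorem \ref{main} excludes this.
\end{proof}

The second concerns the exceptional case. Recall from \cite{OG2} that a vector bundle $N$ on a hyperk\"ahler eightfold $B$ is {\it modular} if $\int_B\Delta(N)\gamma^6$ is a constant multiple of $q_B(\gamma)^3$ for $\gamma\in H^2(B)$. In rank two, $\Delta=4c_2-c_1^2$.

\begin{corollary}\label{bundle}
Let $X$ be of type $OG10$ and let $f:D\to B$ be a smooth uniruled divisor on $X$. Assume that $X$ carries a line bundle $L$ with $q(L,D)=1$. Then $B$ is of type $K3^{[4]}$, and $N=f_*(L|_D)$ is a vector bundle of rank two on $B$ with
$$\int_B\Delta(N)\gamma^6=90\,q_B(\gamma)^3,\qquad H^i(B,\End_0N)=0\ \text{ for } i\leq 3.$$
In particular $N$ is simple, rigid and modular.
\end{corollary}

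\begin{proof}
By theorems \ref{main} and \ref{known}, $q(D)=-2$ and $B$ is hyperk\"ahler with $H^2(B,\Z)=D^\perp$. By theorem \ref{converse}, $B$ is birational to a manifold of type $K3^{[4]}$, and so is of that type. The computation (\ref{eight}) then shows that $q_B$ is the restriction of $q$.

Lemma \ref{line} gives $L\cdot\ell=1$. So $N$ has rank two and $D$ is its projectivization. Since $K_{D/B}=D|_D$, we have $f^*\Delta(N)=-(D|_D)^2$. By (\ref{fujiki}),
$$\int_B\Delta(N)\gamma^6=\frac12\int_XD^4\gamma^6=90\,q(\gamma)^3.$$

Finally $\End_0N=Rf_*T_{D/B}=Rf_*\cO_D(-D)$. Verbitsky's vanishing theorem \cite{V2} gives $H^i(X,\cO_X(-E))=0$ for $i<\frac12\dim X$ and every non-zero effective divisor $E$. We apply it to $E=D$ and $E=2D$, and conclude by the sequence
$$0\to\cO_X(-2D)\to\cO_X(-D)\to\cO_D(-D)\to 0.\qedhere$$
\end{proof}

For instance, let $X$ be the compactified intermediate Jacobian fibration of a very general cubic fourfold. Sacc\`a \cite{Sac} proved that its Picard lattice is $U$, and that its relative theta divisor has square $-2$ and is birationally ruled over the Lehn--Lehn--Sorger--van Straten eightfold of the cubic. Corollary \ref{bundle} applies on the model given by theorem \ref{converse}. The manifold $B$ has Picard number one, so it is isomorphic to that eightfold, which therefore carries a rigid modular bundle of rank two.

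\end{document}
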